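# Cosmic Inflation and Tangent Lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Viable single-field inflationary models can be constructed without a stochastic search. Consider potentials consisting of a free quartic polynomial plus a given analytic function. Those with a Minkowski vacuum and prescribed amplitude, spectral index $n_s$ and tensor-to-scalar ratio $r$ correspond to the tangent lines of one explicit curve. Along the first convex arc of this curve the number of e-folds increases strictly, so the solution is unique and is found by bisection. For observationally allowed $n_s$ and $r$, this yields every viable sextic with a single inflection point between the pivot and the vacuum. We also derive the distribution of $r$ at small $r$. For continuous, compactly supported priors on the coefficients the density scales as $r^{17/10}$ in every degree above four, and as $r^2$ for sextics with a stable vacuum. For logarithmic priors with relative cutoff $\delta$, the peak moves to zero at least as fast as $\delta^{2/3}$, up to logarithms. The favoured value of $r$ in a logarithmic scan therefore depends on the cutoff.

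## I. Introduction

In the simplest account of the early universe, a scalar field rolls slowly down a potential $V(\phi)$ and settles in a vacuum of negligible energy. The potential must supply enough e-folds and reproduce the measured amplitude and tilt of the scalar spectrum. Planck gives $n_s=0.9649\pm0.0042$ [2], and combinations including ACT give $0.974\pm0.003$ [3]. Tensor modes have not been detected.

These conditions are awkward to solve, because the number of e-folds is a nonlinear integral with a moving endpoint. Abel, Constantin, Harvey and Lukas [1] used a genetic algorithm on three classes: sextics, quartics plus a cosine, and quartics plus an exponential times a quartic. Imposing $r<0.061$, they obtained 309,097 viable sextics on a grid of $2^{36}$ points without saturating the search. They found a preference for $10^{-4}\le r\le4\cdot10^{-4}$ and proposed it as a prediction. Later work has searched over functional forms with genetic algorithms, exhaustive symbolic regression and language-model agents [4–6].

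Two more direct approaches are close to ours. Ben-Dayan and Brustein [7] fixed the lowest Taylor coefficients from the observables and solved numerically for two more; see also [8]. They did not impose a vacuum or prove uniqueness. Nandi [9] showed that an ordering of the logarithmic slopes of two potentials orders their e-folds, in slow roll and in the exact dynamics. He used this to select a unique member of a special reference family. We use the same comparison principle, but must establish the ordering inside a prescribed linear class of potentials while keeping the vacuum energy zero.

On the statistical side, the dependence on priors has been studied numerically for quartics [10, 11]. Changes of variables like the one below have given distributions of observables in Gaussian landscapes [13, 14].

This paper has two main results. Theorem 1 replaces the search of [1] by a monotone equation in one variable, for all three classes and any target values of the observables. Theorem 2 gives the small-$r$ statistics of the entire continuum of viable polynomials. As in [1], the spectra are evaluated at leading order in slow roll. No numerical experiments are used.

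## II. Direct construction

### A. Encoding of inflationary potentials

We set the reduced Planck mass to one. A *model* is a real analytic potential with a vacuum $\phi_m$ and a pivot $\phi_*>\phi_m$. We require $V=V_\phi=0<V_{\phi\phi}$ at $\phi_m$, and $V_\phi>0$ on $(\phi_m,\phi_*]$. The opposite direction of roll follows by reflection. From now on $V$ is a function of $s=\phi_*-\phi$, primes denote $d/ds$, and

$$L=\phi_*-\phi_m,\qquad U=-V',\qquad g=U/V=\sqrt{2\epsilon}.$$

Inflation takes place where $g<\kappa$. The usual threshold $\epsilon=1$ corresponds to $\kappa=\sqrt2$, and that of [1] to $\kappa=1$. The number of e-folds after the pivot is

$$\mathcal N=\int_0^L\theta(\kappa-g)\,\frac{ds}{g}.\tag{2.1}$$

A model is *uninterrupted* if $\{g<\kappa\}$ is a single interval $[0,s_e)$. It is *viable* if it is uninterrupted, has the target observables and satisfies $\mathcal N=N$. Ref. [1] also ends inflation at $|\eta|=1/2$ and ties $N$ to the final energy density. Here only $\epsilon$ is used and $N$ is an arbitrary input.

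Write $V_*=Ar$ for the potential at the pivot, where the scalar amplitude fixes $A\simeq3.3\cdot10^{-8}$. The relations $r=16\epsilon$ and $n_s=1-6\epsilon+2\eta$ determine

$$\lambda=g(0)=\sqrt{r/8}<\kappa,\qquad h=-\eta_*=\frac{1-n_s}{2}-\frac{3r}{16}.$$

Note that $h>0$ whenever $r\le0.061$ and $n_s\le0.977$.

Each class in [1] has the form quartic $+\,W(\phi)$. Fix $W$ and $\phi_*$, and let $R(s)=O(s^5)$ be $W(\phi_*-s)$ minus its quartic Taylor polynomial. The members of the class with the target observables are

$$V=s^3\left[F(s)+v_3+v_4s\right],\qquad F(s)=\frac{V_*\left(1-\lambda s-\tfrac12hs^2\right)+R(s)}{s^3}.\tag{2.2}$$

The vacuum conditions $V(L)=V'(L)=0$ say that the line $-v_3-v_4s$ is tangent to $F$ at $L$. Hence every model in the class is of the form

$$V_L(s)=s^3\Delta(s),\qquad \Delta(s)=F(s)-F(L)-F'(L)(s-L).\tag{2.3}$$

The convexity of $F$ is governed by

$$\begin{aligned}K(s)=s^5F''(s)&=12V+6sU+s^2V''\\&=V_*(12-6\lambda s-hs^2)+\tfrac12\int_0^st^2(s-t)^2R^{(5)}(t)\,dt.\end{aligned}\tag{2.4}$$

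The last expression follows from Taylor's formula for $R$. Let $L_c\le\infty$ be the first positive zero of $K$. We call a model *principal* if $L<L_c$.

### B. The algorithm

**Theorem 1.** *Fix $R$, $A$, $n_s$ and $r$. There is an $L_b\in(0,L_c]$ such that, for $L<L_c$, the potential $V_L$ is a model exactly when $L<L_b$. The function $\mathcal N(L)$ is a continuous, strictly increasing bijection from $(0,L_b)$ onto an interval $(0,N_{\max})$. If $L_b<L_c$, then $N_{\max}=\infty$. This is the case whenever $R$ is a nonzero polynomial and $L_c=\infty$.*

*Proof.* For $0<s<L<L_c$, convexity gives $\Delta>0$, and $V_L''(L)=L^3F''(L)>0$. So $V_L$ is a model exactly when its slope $g_L$ is positive on $[0,L)$. Differentiating (2.3) gives

$$\partial_LV_L=F''(L)\,s^3(L-s).\tag{2.5}$$

Therefore

$$\partial_Lg_L=-\partial_s\frac{F''(L)(L-s)}{\Delta}=-\frac{F''(L)}{\Delta^2}\int_s^L(L-t)F''(t)\,dt<0.\tag{2.6}$$

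Thus if $V_L$ is a model, so is $V_{\tilde L}$ for every $\tilde L<L$. Being a model is also an open condition, since it amounts to positivity of the continuous function $U/(L-s)$ on $[0,L]$.

As $L\to0$, the function $V_L(Lu)/V_*$ tends to $1-4u^3+3u^4$ together with its derivatives. For small $L$ we then have $U\ge V_*\lambda/2$ on $u\le1/2$, while $g_L\to\infty$ uniformly on $1/2\le u<1$. So $V_L$ is a model and $\mathcal N\le2L/\lambda\to0$. The models therefore fill an interval $(0,L_b)$.

By (2.6), the integrand of (2.1) does not decrease with $L$, and it increases strictly for small $s>0$. Hence $\mathcal N$ is strictly increasing. The equation $g_L=\kappa$ has finitely many roots by analyticity, so dominated convergence gives continuity.

If $L_b<L_c$, then $g_{L_b}$ is non-negative and has a zero in $(0,L_b)$. Its reciprocal is not integrable there, so $\mathcal N\to\infty$ by monotone convergence.

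Finally, let $R\ne0$ be a polynomial with $L_c=\infty$. Then $F''$ is bounded below by a positive constant at large $s$, and (2.5) gives $V_L(1)\to\infty$. A model with $L>1$ has $V_L(1)<V_*$, so $L_b<\infty$. ∎

The algorithm is bisection on $(0,L_c)$, truncated to the field range of interest. Declare $L$ too large if $V_L$ is not monotonic on $(0,L)$ or if $\mathcal N(L)>N$. By Theorem 1, this test changes its answer at most once. Each quadrature gains one binary digit of $L$, and a solution exists exactly when $N<N_{\max}$.

That solution is the only possible principal viable model. One then checks that it is uninterrupted and applies any further cuts, such as global stability.

The ordering persists in the exact background evolution. The field velocity per e-fold, $\nu$, obeys

$$\nu\nu'=\left(3-\tfrac12\nu^2\right)(g-\nu).$$

Start with a fixed $\nu(0)\in(0,\sqrt2)$. Since $g$ is not integrable at $L$, the velocity reaches $\sqrt2$, which ends inflation, before the vacuum. By (2.6) and the comparison theorem for first-order equations, increasing $L$ lowers $\nu(s)$ at each $s>0$. The exact number of e-folds $\int ds/\nu$ is thus also strictly increasing on $(0,L_b)$.

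### C. Completeness

**Lemma 1.**

*(a) Every model of degree at most six for which $h>0$ and $V''$ changes sign only once on $(0,L)$ is principal.*

*(b) For given $R$, $A$, $n_s$, $r$ and $N$, there is at most one viable model with $s_e\le3L/4$, whether principal or not.*

*Proof.* (a) Let $s_I$ be the inflection point. On $[s_I,L]$ we have $V''\ge0$, so $K>0$ by (2.4). On $[0,s_I]$ write $-V''(t)=(s_I-t)S(t)$, where $S\ge0$ has degree at most three. Simpson's rule is exact for cubics, so $\int_0^sS\ge sS(s)/6$. For $s<s_I$ this gives

$$U(s)\ge(s_I-s)\int_0^sS\,dt\ge-\frac s6V''(s).$$

Hence $K\ge12V>0$.

(b) Suppose $V$ and $\tilde V$ are two such models, with $\tilde L<L$. Their difference is $E=V-\tilde V=s^3(\alpha+\beta s)$, and $E(\tilde L)>0>E'(\tilde L)$. This forces $E=|\beta|s^3(s_0-s)$ with $s_0>\tilde L$. So $E$ and $E'$ are positive on $(0,3\tilde L/4]$. Then $g<\tilde g$ on $(0,\tilde s_e]$, which gives $\mathcal N>\tilde{\mathcal N}$, a contradiction. ∎

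For $h>0$, a sextic model has one or three inflection points between the pivot and the vacuum. The algorithm finds all viable models of the first kind. Those of the second kind also have the form (2.3), but they need not be principal.

## III. Results

### A. Polynomial potentials

Write $V=\sum v_ks^k$ and introduce the shape

$$P(u)=V(Lu)/V_*=\sum p_ku^k,\qquad p_k=v_kL^k/V_*.$$

For sextics, (2.3) and (2.4) become

$$\begin{aligned}p_3&=-4+3\lambda L+hL^2+p_5+2p_6,\\p_4&=3-2\lambda L-\tfrac12hL^2-2p_5-3p_6,\\K&=V_*(12-6\lambda s-hs^2)+2v_5s^5+6v_6s^6.\end{aligned}\tag{3.1}$$

At fixed $(A,n_s,N)$, principal viable sextics are therefore labelled without repetition by $(r,v_5,v_6)$, up to translations of the field. In the unbounded convex region of the $(v_5,v_6)$ plane where $K>0$ for all $s>0$, the equation $\mathcal N=N$ is solvable for every $N$.

We now show that every allowed value of $r$ occurs. Take $h>0$ and $R=0$. At $L=L_c$ the vacuum becomes a triple zero, so

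$$P=(1-u)^3(1+\gamma u),\qquad\lambda L=3-\gamma,\qquad hL^2=6(\gamma-1).$$

Thus $1<\gamma<3$. From $1-n_s=3\lambda^2+2h$ we get

$$L^2=\frac{3[(\gamma-1)^2+4]}{1-n_s},\qquad \frac1g=L\,\frac{(1-u)(1+\gamma u)}{3-\gamma+4\gamma u}.$$

Since $g>0$, we have $L_b=L_c$. The last fraction increases with $\gamma$, and at $\gamma=1$ its integral over $[0,1]$ is $\frac3{16}\ln3$. Also $g\le3/(L-s)$, so the region $g\ge\kappa$ contributes at most $3/\kappa^2$ to $\int ds/g$. Consequently

$$N_{\max}\ge\frac{9\ln3}{4(1-n_s)}-\frac3{\kappa^2}.\tag{3.2}$$

This exceeds 59 for $n_s\ge0.9607$ and $\kappa\ge1$.

The resulting quartics are uninterrupted. In ascending powers of $s$, the coefficients of $U-\kappa V$ are

$$V_*(\lambda-\kappa),\quad V_*(h+\kappa\lambda),\quad\tfrac12\kappa hV_*-3v_3,\quad-4v_4-\kappa v_3,\quad-\kappa v_4.$$

The first is negative and the second is positive. If the third and fifth are negative, then $v_3,v_4>0$ and the fourth is negative too. Descartes' rule thus allows at most three positive roots, one of which is $L$. The number of roots in $(0,L)$ is odd, so there is exactly one, and it is simple.

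These properties survive small changes of $R$. Hence for every $0<r\le0.061$, $0.9607\le n_s\le0.977$ and $N\le59$, an open set of $(v_5,v_6)$ gives viable sextics.

### B. Statistics on the class of polynomial potentials

Let $V=\sum_{k=0}^dc_k\phi^k$ with $d\ge5$, where $c_0$ is fixed by the vacuum. Give $\mathbf c=(c_1,\dots,c_d)$ a bounded, compactly supported weight $f(\mathbf c)\,d\mathbf c$. We count viable models whose vacuum lies in a fixed compact interval $I$, with $0$ in its interior. Let $\rho(r)$ be their density in $(A,n_s,r)$ at fixed $N$.

All estimates below are uniform on compact sets of $A>0$ and $n_s<1$. The symbols $\lesssim$ and $\asymp$ hide constants independent of $r$. Put $w=(v_5,\dots,v_d)$ and $h_0=(1-n_s)/2$. Define $B_*>0$ and $Z$ by

$$q_*(\sigma)=1+h_0\sigma+B_*\sigma^2,\qquad\int_0^\infty\frac{d\sigma}{q_*}=N,\qquad Z=\int_0^\infty\frac{\sigma^2d\sigma}{q_*^2}.$$

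The first integral decreases from $\infty$ to $0$ as $B_*$ grows, so $B_*$ is unique.

**Theorem 2.**

*(i) If $f$ is continuous, then*

$$\lim_{r\to0}\frac{\rho(r)}{r^{17/10}}=\frac{A^{11/5}}{6\sqrt2\,4^{4/5}Z}\int_Id\phi_*\int_{v_5>0}v_5^{4/5}f(\mathbf c^0)\,dw,\tag{3.3}$$

*where $\mathbf c^0$ is the coefficient vector of $\sum_{k\ge5}v_k(\phi_*-\phi)^k$.*

*(ii) Let $d=6$ and count only potentials with $V\ge0$ on the whole line. Then $\rho\lesssim r^2$ as $r\to0$. Moreover $\rho\asymp r^2$ if $f$ is continuous and positive at the coefficient vector of some $v_6(\phi-\phi_0)^6$, with $v_6>0$ and $\phi_0$ interior to $I$.*

*(iii) Let $d=6$, and let $f=\prod_k|c_k|^{-1}$ on $\delta M_k\le|c_k|\le M_k$ and zero elsewhere. There are positive constants $C_1,C_2,r_0$, independent of $\delta$, such that*

$$\rho(r)\ge C_1/r\qquad\text{for}\qquad C_2\delta^{2/3}\le r\le r_0.\tag{3.4}$$

*After integration over a fixed window of $(A,n_s)$, the interval $[r,2r]$ of greatest mean density has $r=O\big(\delta^{2/3}\ln^6(1/\delta)\big)$ as $\delta\to0$.*

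The proof rests on a description of all models with small $r$.

**Lemma 2.** *Let $r\to0$ along a sequence of models of degree at most $d$, with $\mathcal N=N$ and bounded $w$.*

*(a) $\lambda^{2/5}\lesssim L\lesssim\lambda^{1/3}$. The upper bound requires only $\mathcal N\le N$.*

*(b) $p_3<0$, and $g$ first reaches $\kappa$ at a point $s_e\lesssim\sqrt\lambda$, so $s_e/L\to0$.*

*(c) If every limit of $P$ has $p_5,p_6\ge0$, the models are eventually uninterrupted.*

*(d) If the models are uninterrupted, then $B=-3p_3\lambda/L^3\to B_*$, and*

$$J\equiv\frac1{F''(L)}\,\partial_L\int_0^{s_e}\frac{ds}g=\frac{3Z\lambda L}{V_*}\,(1+o(1)).$$

*Proof.* We may pass to subsequences throughout. Since $0\le P\le1$ on $[0,1]$ and the degree is bounded, the $p_k$ are bounded. In particular $p_2=-hL^2/2$ shows that $L$ is bounded.

Write $-P'=\lambda L+hL^2u+u^2Q(u)$ and $s=\lambda\sigma$. Then $Q(0)=-3p_3$, $Q'(0)=-4p_4$, and

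$$q\equiv\frac U{V_*\lambda}=1+h\sigma+\frac\lambda{L^3}\sigma^2Q\!\left(\frac{\lambda\sigma}L\right),\qquad\frac{ds}g=\frac{P\,d\sigma}q.\tag{3.5}$$

(a) Suppose $\lambda/L^3\to0$. At each fixed $\sigma$ we then have $P\to1$, $g\to0$ and $q\to1+h_0\sigma$. Fatou's lemma gives $\mathcal N\to\infty$, a contradiction. So $L^3\lesssim\lambda$.

Since $V_*=8A\lambda^2$, it follows that $p_1,p_2\to0$ and $p_k\to0$ for $k>6$. By (3.1), every limit of $P$ has the form

$$P_\infty=(1-u)^2\left[1+2u+3u^2+(p_5+2p_6)u^3+p_6u^4\right],\qquad p_3=-4+p_5+2p_6.\tag{3.6}$$

Now suppose $L^5/\lambda^2\to0$. Then $p_5,p_6\to0$, so $Q\to12(1-u)$, and $\lambda/L^3\to\infty$. By (3.5), the e-folds from $u\le1/2$ tend to zero. There are eventually none from $u\ge1/2$, where $g\gtrsim1/L$. This contradicts $\mathcal N=N$.

(b) By (a), at fixed $\sigma$ we have $q=1+h\sigma+B\sigma^2+O(\lambda^{2/5})$. A negative limit of $B$, finite or not, would make $q$ negative somewhere. A zero limit would give $\mathcal N\to\infty$ as before. So $B\gtrsim1$. Hence $p_3<0$ and $|p_6|\lesssim L^6/\lambda^2\lesssim p_3^2$.

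There are two cases. Either $p_3$ stays away from zero, or $P\to1-5u^4+4u^5$ and $Q'(0)\to20$. In both cases there is a fixed $u_1\in(0,1)$ such that, on $[0,u_1]$, we have $Q\ge Q(0)/2$ and $uQ$ is increasing. On this interval $g$ is increasing and

$$q\ge1+B\sigma^2/2.\tag{3.7}$$

Since $g\ge\lambda q$, we obtain $s_e\lesssim\sqrt\lambda$, which is $o(L)$ by (a).

(c) From (3.6),

$$-P_\infty'=u^2(1-u)\left[-3p_3+(5p_5+6p_6)u+6p_6u^2\right].$$

The bracket has non-negative coefficients and is at least 12 at $u=1$. So $g\gtrsim1/L$ on $[u_1,1)$, and inflation does not resume.

(d) We have $N=\int_0^{s_e/\lambda}P\,d\sigma/q$. By (3.7), $B$ is bounded, since otherwise the integral would tend to zero. Then $s_e/\lambda\to\infty$, and dominated convergence gives $B\to B_*$.

Put $D=s^3(L-s)$ and $T=DU+VD'$. Equation (2.5), which holds for every $L$, gives

$$J=\int_0^{s_e}\frac T{U^2}\,ds+\frac T{\kappa V^2g'}\bigg|_{s_e}.$$

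Uniformly on $(0,s_e]$ we have $T=3V_*Ls^2(1+o(1))$. By (3.7) and dominated convergence, the integral is $3Z\lambda L(1+o(1))/V_*$.

Since $uQ$ is increasing, $sU'\ge U-U(0)$. Hence $g'(s_e)\ge U'/V\ge\kappa/(2s_e)$ for small $r$. The boundary term is therefore $O(Ls_e^3/V_*)=O(L\lambda^{3/2}/V_*)$, which is negligible. ∎

*Proof of Theorem 2.* **The density.** Let the pivot move freely, so that $(\mathbf c,\phi_*)$ are local coordinates on the set of models. At fixed $\phi_*$, the map $\mathbf c\mapsto(v_1,\dots,v_d)$ preserves volume. Using $v_3=LF'(L)-F(L)$ and $v_4=-F'(L)$ at fixed $v_1,v_2,w$, and then $v_1=-\lambda V_*$ and $v_2=-hV_*/2$, we find

$$dv_3\,dv_4=\frac{F''(L)}{L^3}\,dV_*\,dL,\qquad dV_*\,dv_1\,dv_2=\frac{\lambda V_*^2}8\,dA\,dn_s\,dr.$$

Apply these to $d\mathbf c\,d\phi_*$. On one side trade $\phi_*$ for $\mathcal N$, using $\partial\mathcal N/\partial\phi_*=1/\lambda$. On the other trade $L$ for $\mathcal N$, using $\partial_L\mathcal N=F''(L)J$. With Lemma 2(d), this gives

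$$\rho=\frac{V_*^2}8\int\frac{f\,d\phi_*\,dw}{L^3J}=(1+o(1))\,\frac{A^3r^{5/2}}{6\sqrt2\,Z}\int\frac{f\,d\phi_*\,dw}{L^4}.\tag{3.8}$$

The integral runs over those $(\phi_*,w)$ that admit a viable model. For small $r$ this model is unique, by Lemmas 1(b) and 2(b). The error term depends on $f$ only through a bound on its support.

**Existence.** Suppose $K>0$ on an interval $(0,s_0]$ independent of $r$. Then $\mathcal N=N$ has a solution for small $r$. Indeed, either $L_b<L_c$ and $N_{\max}=\infty$, or $V_{s_0}$ is a model and $\mathcal N(s_0)>N$ by Lemma 2(a).

**(i)** Fix $w$ with $v_5\ne0$. Boundedness of $p_5$ forces $L\lesssim\lambda^{2/5}$, so $p_6\to0$. A viable model then has $p_3=-BL^3/(3\lambda)\to0$, and hence $p_5\to4$. This is impossible for $v_5<0$.

For $v_5>0$, the existence criterion and Lemma 2(c) supply a viable model. It satisfies $L^5\sim4Ar/v_5$ and $\mathbf c\to\mathbf c^0$. Lemma 2(a) bounds $r^{4/5}L^{-4}$ uniformly, so dominated convergence in (3.8) gives (3.3).

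**(ii)** If $L^3/\lambda\to0$, then $p_3,p_6\to0$ and $P\to1-5u^4+4u^5$, which is negative at $u=-1$. Stability therefore forces $L\asymp\lambda^{1/3}$, and so $|v_5|\lesssim V_*/L^5\asymp\lambda^{1/3}$. Equation (3.8) gives $\rho\lesssim\lambda^5\lambda^{1/3}\lambda^{-4/3}\asymp r^2$.

For the lower bound take $v_6>0$ and $v_5=y\lambda^{1/3}$ with $y\ge0$. A viable model exists as before. By (3.6), the ratio $\ell=L/\lambda^{1/3}$ converges to the positive root of

$$\frac{B_*\ell^3}3+\frac{y\ell^5}{8A}+\frac{v_6\ell^6}{4A}=4.$$

In the limit, $p_5=y\ell^5/(8A)$ and $p_6=v_6\ell^6/(8A)\in(0,2)$.

At $y=0$, the bracket in (3.6) is a strict convex combination of $1+2u+3u^2$ and $(1+u)^2(1+2u^2)$. It is therefore a positive quartic, and it remains so for small $y$ and $r$. These models are stable. Integrating (3.8) over a small fixed box in $(\phi_*,y,v_6)$ gives $\rho\gtrsim r^2$.

**(iii)** Use the models just constructed. Take $y$ and $v_6<M_6$ in small compact intervals of positive numbers, chosen so that $p_4>1$. Restrict the pivot to $0\le\phi_*\le\lambda$. The $c_k$ are Taylor coefficients at $s=\phi_*$, where $0\le\sigma\le1$ and $u\to0$. Hence

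$$|c_1|\asymp\lambda^3,\qquad|c_2|\asymp\lambda^2,\qquad|c_k|\asymp\lambda^{2-k/3}\quad(3\le k\le6).$$

All six lie in their allowed ranges when $C_2\delta^{2/3}\le r\le r_0$, for suitable constants. There $f\asymp\lambda^{-7}$, and (3.8) gives

$$\rho\gtrsim\lambda^5\cdot\lambda^{-7}\cdot\lambda\cdot\lambda^{1/3}\cdot\lambda^{-4/3}\asymp1/r.$$

A sextic has at most three minima, each with at most one pivot. The total weight of viable models is thus at most $3(2\ln(1/\delta))^6$. The mean density on $[r,2r]$ is then $O(\ln^6(1/\delta)/r)$. By (3.4) it is at least of order $\delta^{-2/3}$ for $r=C_2\delta^{2/3}$. Comparing the two proves the last claim. ∎

The local form $q_*$ is that of inflection-point inflation. Lemma 2 shows that no other local form can occur at small $r$ with bounded coefficients. In particular the running tends to $-4B_*$, the known inflection-point value [13, 15]. The scaling $r\asymp L^6$ in (ii) is also known for quartics [11, 12].

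Part (iii) suggests an origin for the peak in [1]. The values of $c_1$ printed there are all of the form $\pm10^{-14}\times1.56^j$. With 32 magnitudes ending near $10^{-8}$, we infer a smallest magnitude of $10^{-14}$. The slope at the pivot is

$$V_*\lambda\simeq1.2\cdot10^{-8}\,r^{3/2}.$$

The favoured window $10^{-4}\le r\le4\cdot10^{-4}$ thus corresponds to slopes from $1.2\cdot10^{-14}$ to $9\cdot10^{-14}$. This is the lowest decade of the $c_1$ grid. The agreement is evidence, though not proof, that the cutoff also sets the peak of that discrete dataset.

### C. Cosine and exponential terms

Theorem 1 applies unchanged to the other two classes of [1]. If $|R^{(5)}|\le\mu$ on the range of interest, (2.4) gives

$$K(s)\ge V_*(12-6\lambda s-hs^2)-\frac{\mu s^5}{60}.$$

Every model for which the right-hand side is positive on $(0,L]$ is principal. For $W=c\cos(\omega\phi)$ one may take $\mu=|c|\,|\omega|^5$. For an exponential times a quartic, $\mu$ is the maximum of another such product. By Section III A, both classes realise every target listed there when the non-polynomial term is small enough.

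## IV. Other search methods

Symbolic regression [5, 6] chooses the functional form of the potential, which our construction takes as given. Ref. [1] proposed a nested scheme in which genetic programming selects the form and an inner genetic algorithm fits the constants. Whenever the form contains a free quartic, Theorem 1 determines those five constants by a single bisection. The outer search can then be confined to $W$ and $\phi_*$, with $n_s$ and $r$ set in advance.

## V. Conclusions

For any potential containing a free quartic, the viability conditions reduce to one equation for the distance to the vacuum. On the principal branch this equation is monotone, and for $h>0$ the branch contains every sextic with a single inflection point. The same coordinates give the small-$r$ laws $r^{17/10}$ and $r^2$. They also show that logarithmic priors select no cutoff-independent value of $r$.

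Two limitations remain. Uniqueness is not established for non-principal models that inflate over more than three quarters of the distance to the vacuum. Theorem 2 is asymptotic and concerns continuous ensembles at fixed $N$, so it does not reproduce the finite histogram of [1] bin by bin.
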